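\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemm}{Lemma}

\newcommand{\V}{\mathcal{V}}
\newcommand{\HF}{\mathcal{H}}
\newcommand{\Op}{\mathcal{O}\mathit{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Map}{\mathtt{Map}}
\DeclareMathOperator{\End}{\mathtt{End}}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{The homotopy theory of operads with prescribed components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the category of operads, in a symmetric monoidal model category, whose components of arity at most $j$ are prescribed. We give a necessary and sufficient condition for this category to model the homotopy fibre of the truncation functor. The condition holds when we prescribe any cofibrant and fibrant object of constants. This extends the comparison theorem of Fresse, Turchin and Willwacher for unitary topological operads to arbitrary constants and to general base categories, including dg modules over any commutative ring. We also determine the finite sets of arities $S$ for which the topological operads with $P(s)=*$, $s\in S$, form a homotopically full subcategory of all operads. There are exactly six such sets. The equivalences which we obtain remain valid for truncated operads.
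\end{abstract}

\maketitle

\section*{Introduction}

Let $\V$ be a combinatorial closed symmetric monoidal model category with a cofibrant unit $\one$. We write $[-,-]$ for its internal hom and $A^m$ for tensor powers. Let $\Op$ be the category of symmetric operads in $\V$, with operations of all arities $r\geq0$. Let $\Op^{\leq j}$ be the category of $j$-truncated operads, which have components of arity $r\leq j$ only, so that $\Op^{\leq0}=\V$. The truncation functor $t_j:\Op\to\Op^{\leq j}$ has a left adjoint $s_j$. Weak equivalences are defined arity-wise. For a category with weak equivalences $\mathcal M$, we write $\mathcal M_\infty$ for its $\infty$-categorical localization, whose mapping spaces are the derived mapping spaces $\Map^h_{\mathcal M}$.

Fresse, Turchin and Willwacher \cite{FTW} proved that derived mapping spaces of topological operads with $P(0)=*$ can be computed either in the category of such operads or in the category of all operads. Moerdijk \cite{Moerdijk} then showed, by dendroidal methods, that coloured simplicial operads with one-point spaces of constants and those with contractible spaces of constants have equivalent homotopy categories. Both arguments are specific to spaces, and both concern one value of one component. We ask which components can be prescribed, with which values, and in which base categories, without changing the homotopy theory.

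For $B\in\Op^{\leq j}$, let $\Op_B$ be the category of operads $P$ equipped with an identification $t_jP=B$, and of morphisms which restrict to the identity of $B$. This is rarely a full subcategory of $\Op$. For example, a morphism of dg operads can rescale the constants. We therefore compare $\Op_B$ with the homotopy fibre $\HF_B$ of $t_j:\Op_\infty\to\Op^{\leq j}_\infty$ over $B$, through the canonical functor
\[
\iota_B:(\Op_B)_\infty\to\HF_B .
\]
Our first statement concerns the case $j=0$.

\begin{thm}\label{thm:constants}
Let $A$ be a cofibrant and fibrant object of $\V$, or let $A=\one$ and assume that $\V$ is right proper. Then $\iota_A$ is an equivalence. In particular, for $P,Q\in\Op_A$, we have a homotopy fibre sequence
\[
\Map^h_{\Op_A}(P,Q)\to\Map^h_{\Op}(P,Q)\to\Map^h_{\V}(A,A)
\]
over the identity of $A$, and every operad with $P(0)\sim A$ is weakly equivalent to an object of $\Op_A$.
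\end{thm}

For spaces and $A=*$, the base of this sequence is contractible and we recover the main theorem of \cite{FTW}. For dg modules over a commutative ring $\Bbbk$ and $A=\Bbbk$, the category $\Op_A$ is that of the augmented dg $\Lambda$-operads of \cite{FresseBook}. Its derived mapping spaces are thus the unions of those components of $\Map^h_{\Op}(P,Q)$ which induce the identity in arity zero.

We deduce Theorem~\ref{thm:constants} from a criterion which applies to every $j$. Put $A=B(0)$. We index inputs by finite sets, and also write $r$ for $\{1,\dots,r\}$. The category $\Op_B$ has the initial object $I_B=s_jB$, and a terminal object $T_B$ with
\begin{equation}\label{eq:T}
T_B(r)=\lim_{u\subset r,\ |u|\leq j}[A^{r\smallsetminus u},B(u)],
\end{equation}
where the maps of the diagram insert constants.

\begin{thm}\label{thm:criterion}
Assume that $I_B$ has cofibrant components, and that either $\V$ is right proper or $T_B$ has fibrant components. Then $\iota_B$ is an equivalence if and only if the following conditions hold:
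\begin{enumerate}
\item[(a)] for a cofibrant resolution $B'\to B$, the morphism $s_jB'\to s_jB$ is a weak equivalence;
\item[(b)] for every $r$, the map $T_B(r)\to\holim_{|u|\leq j}\RR[A^{r\smallsetminus u},B(u)]$ is a weak equivalence.
\end{enumerate}
\end{thm}

In simplicial sets, and in dg modules over a field, every $B$ satisfies the assumptions of the first sentence. When $\V$ is right proper or $\one$ is fibrant, the criterion shows that we can prescribe the commutative operad $\Com$, with $\Com(r)=\one$, up to arity two (Lemma~\ref{lemm:com}). This bound is optimal. In spaces, we can in fact treat all finite sets of arities at once.

\begin{thm}\label{thm:classification}
Let $S\subset\N$ be finite, and let $\Op_S$ be the full subcategory of simplicial (or topological) operads with $P(s)=*$ for all $s\in S$. The following assertions are equivalent:
\begin{enumerate}
\item[(i)] the inclusion $\Op_S\hookrightarrow\Op$ induces weak equivalences on all derived mapping spaces;
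\item[(ii)] it identifies $(\Op_S)_\infty$ with the full subcategory of $\Op_\infty$ of operads with $P(s)\sim*$ for all $s\in S$;
\item[(iii)] $S$ is one of the sets $\varnothing$, $\{0\}$, $\{1\}$, $\{0,1\}$, $\{1,2\}$, $\{0,1,2\}$.
\end{enumerate}
\end{thm}

The theorem of \cite{FTW} is assertion (i) for $S=\{0\}$. We do not classify infinite sets $S$.

The proof in \cite{FTW} rests on a contracting homotopy for a quotient of the Boardman--Vogt construction. We observe instead that the unitarization functor of that paper is an enveloping operad. Using the homotopy invariance of enveloping operads (compare \cite[\S17.4]{FresseModules}), we identify $(\Op_B)_\infty$ with the slice $\HF_B/T_B$ under condition (a). We then show that $\HF_B$ has a terminal object, and that condition (b) recognizes it. This second step uses the transfer of algebra structures through endomorphism operads of diagrams, a method of Rezk \cite{RezkThesis} and Berger--Moerdijk \cite{BM}.

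For operads in spaces with trivial constants, limits such as \eqref{eq:T} occur in \cite[\S II.8]{FresseBook} and \cite{GW}, and right adjoints of truncation functors are constructed in \cite{DL,KK}. Dubey and Liu suggest in \cite{DL} that such adjoints should exist whenever the constants are specified. Lemma~\ref{lemm:terminal} is a fibrewise statement of this kind.

We prove Theorems~\ref{thm:constants} and~\ref{thm:criterion} in the first section and Theorem~\ref{thm:classification} in the second. In a short third section, we transfer the equivalences to truncated operads.

\section{Proof of the comparison statements}

We first construct a left adjoint to the inclusion $\Op_B\to\Op/T_B$ and study its unit. We then determine the terminal object of $\HF_B$.

\subsection{Conventions}\label{subsec:conventions}
As in \cite[\S2]{FTW}, a $j$-truncated operad has a composition operation for each tree with at most $j$ leaves whose vertices have at most $j$ inputs. We have $t_js_j=\mathit{id}$, because this holds on free objects and both functors preserve reflexive coequalizers. We write $F_n$ for the left adjoint of $P\mapsto P(n)$. We call an operad, truncated or not, \emph{positive} if $P(0)$ is the initial object. We write $\Op^+$ for the category of positive operads, and $P^+$ for the positive operad obtained by discarding the constants of $P$.

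All these kinds of operads are algebras over coloured operads in sets with free symmetric group actions. They form cofibrantly generated semi-model categories, with arity-wise weak equivalences and fibrations (see \cite{Spitzweck}, \cite[\S12.2]{FresseModules}, \cite[\S6]{WY}). This means that the lifting and factorization axioms which involve acyclic cofibrations are only asserted for morphisms with a cofibrant domain. The generating (acyclic) cofibrations are the morphisms $F_nK\to F_nL$, for $K\to L$ a generating (acyclic) cofibration of $\V$. A cofibration of cofibrant operads is arity-wise a cofibration of cofibrant objects. Brown's lemma, the gluing lemma, frames and derived adjunctions are available as usual \cite[\S2]{Spitzweck}. We use two further standard facts.
\begin{enumerate}
\item[(A)] We have $(J/\Op)_\infty\simeq J/\Op_\infty$ for $J$ cofibrant, and $(\Op/T)_\infty\simeq\Op_\infty/T$ for $T$ fibrant, as one sees by computing mapping spaces with frames. If $\V$ is right proper, then weak equivalences induce Quillen equivalences of slices, so that $T$ may be arbitrary.
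\item[(B)] If a full subcategory $\mathcal D$ of a semi-model category $\mathcal M$ is closed under weak equivalences, then $\mathcal D_\infty\to\mathcal M_\infty$ is fully faithful. Indeed, on cofibrant objects, the mapping spaces of both sides are given by the same calculus of fractions \cite[\S7.2]{Cisinski}.
\end{enumerate}
On positive operads, $t_j$ has a right adjoint, the extension by terminal objects. Hence $s_jt_j$ preserves colimits of positive operads. It fixes $F_nK$ for $1\leq n\leq j$, and sends $F_nK$ to the initial operad for $n>j$. By induction on cells, we obtain:
\begin{enumerate}
\item[(C)] The functor $t_j$ preserves cofibrations of positive operads. If $N\in\Op^+$ is cofibrant, then $s_jt_jN\to N$ is a cofibration. (For a cell complex $N$, this morphism attaches the cells of arity $>j$.)
\end{enumerate}
Formulas written with elements stand for the corresponding morphisms of $\V$.

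\subsection{Enveloping operads}
Let $X\in\V$, and let $\End_X$ be its endomorphism operad. Since every operad acts on its constants, $\Op_X$ is a full subcategory of $\Op/\End_X$. The inclusion has a left adjoint, which sends $P$ to the enveloping operad $P[X]$ of the $P$-algebra $X$ (see \cite[\S1]{BMderived}). Explicitly, $P[X](r)$ is the quotient of $\coprod_mP(r+m)\otimes_{\Sigma_m}X^m$ by the relations
\begin{equation}\label{eq:envelope}
(p\circ_iq)(x,y)=p(x,q(y)),
\end{equation}
where the variables $y$ in $X$ fill all the inputs of $q$. We have $P[X](0)=X$. The object $P(0)$ is the initial $P$-algebra, and $P[P(0)]=P$.

For $Q\in\Op^+$, we put
\[
G_XQ(r)=[X^r,X]\times\prod_{\varnothing\neq u\subset r}[X^{r\smallsetminus u},Q(u)].
\]
We write its elements as families $f=(f_u)_{u\subset r}$, with $f_\varnothing$ in the first factor. If $w$ is the set of inputs of $g$, we set
\begin{equation}\label{eq:composition}
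(f\circ_ig)_u(x,y)=
\begin{cases}
f_{(u\smallsetminus w)\cup\{i\}}(x)\circ_ig_{u\cap w}(y),&\text{if }u\cap w\neq\varnothing,\\
f_u(x,g_\varnothing(y)),&\text{if }u\cap w=\varnothing.
\end{cases}
\end{equation}
Here $x$ and $y$ are the variables attached to inputs of $f$ and of $g$, respectively, and $g_\varnothing(y)$ is put at the input $i$. Every way of composing along a tree gives the same result: we evaluate in $X$ the branches which contain no leaf of $u$, and we compose the remaining vertices in $Q$. Thus $G_XQ$ is an object of $\Op_X$, with unit $(\mathit{id}_X,1)$. For $X=*$ in simplicial sets, this is the functor $g_*$ of \cite[\S1]{Moerdijk}.

\begin{lemm}\label{lemm:adjunction}
The functor $P\mapsto P[X]^+$ is left adjoint to $G_X:\Op^+\to\Op/\End_X$, and this is a Quillen adjunction when $X$ is cofibrant. We have
\begin{equation}\label{eq:free}
(F_nK)[X]^+=\coprod_{\varnothing\neq u\subset n}F_{|u|}(K\otimes X^{n\smallsetminus u}),
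\end{equation}
naturally in the $F_nK$-algebra $X$. Moreover, $(-)^+:\Op_X\to\Op^+$ preserves colimits, and $(s_jC)^+=s_j(C^+)$ for every $C\in\Op^{\leq j}$.
\end{lemm}

\begin{proof}
A map of symmetric sequences $P\to G_XQ$ over $\End_X$ is an equivariant family of maps $P(r)\otimes X^{r\smallsetminus u}\to Q(u)$, for $u\neq\varnothing$. Compatibility with the second line of \eqref{eq:composition} says that these maps respect the relations \eqref{eq:envelope}. Compatibility with the first line and with units says that the resulting map $P[X]^+\to Q$ is a morphism of operads. This gives the adjunction, and \eqref{eq:free} follows from it. If $X$ is cofibrant, then $G_X$ preserves fibrations and acyclic fibrations.

As $G_X$ takes values in $\Op_X$, it is also right adjoint to $(-)^+:\Op_X\to\Op^+$. Finally, let $X=C(0)$ and $N=(s_jC)^+$. Morphisms $N\to Q$ correspond to morphisms $C\to t_jG_XQ$ which fix $X$, and these only depend on $t_jQ$. So the identity of $N$ lifts to $s_jt_jN$. Thus $N$ is a retract of an object in the image of the fully faithful functor $s_j$, and $N=s_jt_jN=s_j(C^+)$.
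\end{proof}

In particular, $P^+=P[P(0)]^+$ is cofibrant whenever $P$ is.

\begin{lemm}\label{lemm:invariance}
Let $P$ be a cofibrant operad, and let $X\to Y$ be a weak equivalence of $P$-algebras which are cofibrant in $\V$. Then $P[X]\to P[Y]$ is a weak equivalence.
\end{lemm}

\begin{proof}
Only positive arities are in question. The operad $P$ is a retract of a cell complex, which acts on $X$ and $Y$ through the retraction. So we may assume that $P$ is a cell complex, with stages $P_\alpha$. Let $P_{\alpha+1}$ be the pushout of $P_\alpha$ along $F_nK\to F_nL$. After replacing $K\to L$ by $P_\alpha(n)\to P_\alpha(n)\amalg_KL$, we may assume that $K$ and $L$ are cofibrant.

By Lemma~\ref{lemm:adjunction}, $P_{\alpha+1}[X]^+$ is the pushout of $P_\alpha[X]^+$ along the cofibration $(F_nK)[X]^+\to(F_nL)[X]^+$, and all these operads are cofibrant. The same holds for $Y$. By \eqref{eq:free}, the map $X\to Y$ induces weak equivalences on the free terms. The gluing lemma gives the successor step of a transfinite induction. At a limit ordinal, we take colimits of chains of cofibrations between cofibrant objects, and these preserve weak equivalences.
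\end{proof}

\subsection{Pushouts of positive operads}
The next lemma is a form of the relative left properness of operads without constants, studied by Batanin and Berger \cite{BB}. It requires no assumption on the actions of the symmetric groups.

\begin{lemm}\label{lemm:proper}
Let $R\to R'$ be a weak equivalence of positive operads with cofibrant components, and let $R\to N$ be a cofibration in $\Op^+$. Then $N\to N\amalg_RR'$ is a weak equivalence.
\end{lemm}

\begin{proof}
Suppose first that $N$ is the pushout of $R$ along $F_nK\to F_nL$, with $n\geq1$. As above, we may take $K$ cofibrant. The usual filtration by the number of new vertices (see \cite{BB,WY}) expresses $R(r)\to N(r)$ as a sequential composite, whose $m$th term is a pushout of
\[
\coprod_{\Theta}\Bigl(\bigotimes_vR(r_v)\Bigr)\otimes(K\to L)^{\square m}.
\]
Here $\square$ is the pushout-product. The index $\Theta$ runs over the isomorphism classes of trees with $r$ numbered leaves, with $m$ new vertices having $n$ ordered inputs each, and with old vertices $v$ having $r_v\geq1$ inputs. The two kinds of vertices alternate along each path from a leaf to the root, which begins and ends with an old vertex. In general, each summand has to be divided by the automorphism group of $\Theta$. In our case this group is trivial, because every edge lies below a numbered leaf.

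The displayed morphisms are cofibrations of cofibrant objects, and the filtration is natural in $R$. The gluing lemma in $\V$ gives the claim for $N$, and we also see that $R\to N$ and $R'\to N\amalg_RR'$ are arity-wise cofibrations. The general case follows by transfinite induction and retracts.
\end{proof}

\subsection{The reflection onto operads with a prescribed truncation}
Let $B\in\Op^{\leq j}$ be arbitrary, and let $A=B(0)$. For $|u|\leq j$, formula \eqref{eq:composition} only involves sets with at most $j$ elements. By associativity in $B$, it preserves the relations which define the limit \eqref{eq:T}. So $T_B$ is an operad, and $f\mapsto f_r$ identifies $t_jT_B$ with $B$.

If $P\in\Op_A$, then a morphism $\epsilon:t_jP\to B$ which fixes $A$ extends to a morphism $P\to T_B$, which sends $p$ to the family $f_u(x)=\epsilon(p(x))$. The extension is unique, because the components of an operation of $T_B$ are recovered by inserting constants. Hence $T_B$ is terminal in $\Op_B$, and $\Op_B$ is a full subcategory of $\Op/T_B$.

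For $P\in\Op/T_B$, we have an induced morphism $P[A]\to T_B$. We define $P_B$ as the pushout of $P[A]\leftarrow s_jt_jP[A]\to s_jB$ in $\Op_A$. Lemma~\ref{lemm:adjunction} gives
\begin{equation}\label{eq:reflection}
(P_B)^+=N\amalg_{s_jt_jN}s_j(B^+),\qquad\text{where }N=P[A]^+.
\end{equation}
Since $t_j$ preserves colimits of positive operads, we get $t_jP_B=B$. For the same reason, connected colimits in $\Op_B$ are computed on positive parts. By the preceding paragraph, $P\mapsto P_B$ is left adjoint to the inclusion $\Op_B\to\Op/T_B$.

From now on, we let $B$ satisfy the assumptions of the first sentence of Theorem~\ref{thm:criterion}. In particular, $A$ is cofibrant. We factor $t_jF_0A\to B$ as a cofibration followed by an acyclic fibration $B'\to B$, and we put $J=s_jB'$. By Lemma~\ref{lemm:adjunction} and (C), the truncated operad $B'^+=t_j(J^+)$ is a cofibrant resolution of $B^+$, and $J^+=s_j(B'^+)$. By Brown's lemma, condition (a) is therefore equivalent to:
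\begin{enumerate}
\item[(a$^+$)] the functor $s_j$ sends one, and hence every, cofibrant resolution of $B^+$ to a weak equivalence.
\end{enumerate}

\begin{lemm}\label{lemm:unit}
Assume \textup{(a)}. Let $P$ be a cofibrant operad over $T_B$ such that $t_jP\to B$ is a weak equivalence. Then $P\to P_B$ is a weak equivalence.
\end{lemm}

\begin{proof}
Lemma~\ref{lemm:invariance}, applied to $P(0)\to A$, shows that $P\to P[A]$ is a weak equivalence. The operad $N=P[A]^+$ is cofibrant. By (C), the morphism $s_jt_jN\to N$ is a cofibration and $t_jN\to B^+$ is a cofibrant resolution. By (a$^+$), the morphism $s_jt_jN\to s_j(B^+)=I_B^+$ is a weak equivalence, and both operads have cofibrant components. We conclude by applying Lemma~\ref{lemm:proper} to \eqref{eq:reflection}.
\end{proof}

\begin{lemm}\label{lemm:slice}
Under condition \textup{(a)}, the functor $\iota_B$ lifts to an equivalence $(\Op_B)_\infty\simeq\HF_B/T_B$.
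\end{lemm}

\begin{proof}
Let $\mathcal D\subset\Op/T_B$ be the full subcategory of the operads $P$ for which $t_jP\to B$ is a weak equivalence. By (A) and (B), we have $\mathcal D_\infty\simeq\HF_B/T_B$. Let $cP\to P$ be a functorial cofibrant resolution, and put $\rho P=(cP)_B$. By Lemma~\ref{lemm:unit}, we have natural weak equivalences $P\leftarrow cP\to\rho P$ for $P\in\mathcal D$. So $\rho:\mathcal D\to\Op_B$ preserves weak equivalences. For $P\in\Op_B$, the adjunction gives a natural morphism $\rho P\to P$ in $\Op_B$, which is a weak equivalence by the two-out-of-three property. Hence $\rho$ is inverse to the inclusion after localization.
\end{proof}

\subsection{The terminal object of the homotopy fibre}
The derived functor of $s_j$ is a fully faithful left adjoint of $t_j$. We can therefore identify $\HF_B$ with the full subcategory of $J/\Op_\infty$ formed by the morphisms $J\to P$ which are equivalences in arities $\leq j$. Its initial object is $J$. The next lemma shows that it is closed under pushouts, so that $\HF_B$ has finite colimits.

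\begin{lemm}\label{lemm:pushout}
Let $P_0$ be a cofibrant operad, and let $P_0\to P_1$ and $P_0\to P_2$ be cofibrations which are weak equivalences in arities $\leq j$. Then $P_0\to P_3=P_1\amalg_{P_0}P_2$ is a weak equivalence in arities $\leq j$.
\end{lemm}

\begin{proof}
We begin with arity zero. We apply the small object argument to the generating acyclic cofibrations of arity zero only, and obtain factorizations
\[
P_0\to R_i\to P_i\quad(i=1,2),\qquad R_1\amalg_{P_0}R_2\to R\to P_3 .
\]
In each of them, the first morphism is an acyclic cofibration and the second is a fibration in arity zero. Put $Z_i=R_i(0)$, $X=R(0)$ and $Y=P_3(0)$. These are $P_0$-algebras which are cofibrant in $\V$. In $\V$, the map $Z_i\to P_i(0)$ is an acyclic fibration, $Z_i\to X$ is an acyclic cofibration, and $X\to Y$ is a fibration.

For a diagram $D$ in $\V$, let $\End_D$ be the operad of families of operations on its objects which commute with its maps. The projections
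\[
\End_{Z_i\to P_i(0)}\to\End_{P_i(0)},\qquad\End_{Z_i\to X\to Y}\to\End_{Z_i\to Y}
\]
are acyclic fibrations, since in arity $r$ they are base changes of
\[
[Z_i^r,Z_i]\to[Z_i^r,P_i(0)],\qquad[X^r,X]\to[Z_i^r,X]\times_{[Z_i^r,Y]}[X^r,Y].
\]
We lift the cofibration $P_0\to P_i$ against the first projection. This extends the action of $P_0$ on $Z_i$ to an action of $P_i$ for which $Z_i\to Y$ is an algebra morphism. We then lift against the second projection. This extends the action of $P_0$ on $X$ to an action of $P_i$ for which $X\to Y$ is an algebra morphism.

The two actions on $X$ agree on $P_0$. So $X\to Y$ becomes a morphism of $P_3$-algebras, and it has a section because $Y$ is the initial $P_3$-algebra. The section is a morphism of $P_0$-algebras, hence commutes with the maps from $P_0(0)$. Thus $P_0(0)\to Y$ is a retract of the weak equivalence $P_0(0)\to X$. This settles arity zero.

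Lemma~\ref{lemm:invariance} now shows that $P_i\to P_i[Y]$ is a weak equivalence for $0\leq i\leq3$. By Lemma~\ref{lemm:adjunction} and (C), the truncated operads $t_j(P_i[Y]^+)$ are cofibrant and form a pushout square, in which both morphisms out of $t_j(P_0[Y]^+)$ are acyclic cofibrations. The diagonal of this square is therefore a weak equivalence.
\end{proof}

For an operad $P$ under $F_0A$, the insertion of constants defines a diagram $D_rP:u\mapsto[A^{r\smallsetminus u},P(u)]$ on the subsets $u\subset r$ with $|u|\leq j$, together with a cone $P(r)\to D_rP$. The functor $D_r$ preserves acyclic fibrations and weak equivalences of fibrant operads. By taking cofibrant and fibrant replacements under $F_0A$, we obtain a natural transformation
\[
\theta:P(r)\to\holim_{|u|\leq j}\RR[A^{r\smallsetminus u},P(u)]
\]
on $F_0A/\Op_\infty$, and hence on $\HF_B$. If the terms of $D_rP$ already represent the derived hom-objects, then we may use $D_rP$ itself. We call $P$ \emph{coskeletal} if $\theta$ is an equivalence for all $r$. The precise meaning of condition (b) is that $T_B$ is coskeletal.

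\begin{lemm}\label{lemm:coskeletal}
Every object of $\HF_B$ maps to a coskeletal object of $\HF_B$.
\end{lemm}

\begin{proof}
We represent the object by a cofibration $J\to P$ with $P$ fibrant. Then $X=P(0)$ is cofibrant and fibrant, and $P^+$ is cofibrant. We construct weak equivalences $P=P_0\to\dots\to P_j$ in $\Op_X$ such that $P_n^+$ is cofibrant, $P_{n-1}\to P_n$ is the identity in arities $<n$, and the map
\begin{equation}\label{eq:matching}
P_n(n)\to\lim_{u\subsetneq n}[X^{n\smallsetminus u},P_n(u)]
\end{equation}
is a fibration.

Given $P_{n-1}$, put $C=t_{n-1}P_{n-1}$, so that the target of \eqref{eq:matching} is $T_C(n)$. We factor $P_{n-1}\to P_n\to T_C$ by the small object argument in $\Op_C$, using the morphisms $(F_nK)_C\to(F_nL)_C$, where $K\to L$ is a generating acyclic cofibration equipped with a map $L\to T_C(n)$. By adjunction, \eqref{eq:matching} is a fibration. Formulas \eqref{eq:free} and \eqref{eq:reflection} give
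\[
((F_nK)_C)^+=s_{n-1}(C^+)\amalg F_nK .
\]
Hence $P_{n-1}^+\to P_n^+$ is a transfinite composite of pushouts of the morphisms $F_nK\to F_nL$. It is thus an acyclic cofibration, which completes the construction.

Let $\hat B=t_jP_j$ and $E=T_{\hat B}$. The diagram $u\mapsto[X^{r\smallsetminus u},\hat B(u)]$ is Reedy fibrant. Indeed, its value at $\varnothing$ is fibrant, and its other matching maps are obtained by applying $[X^{r\smallsetminus u},-]$ to the fibrations \eqref{eq:matching}. So its limit $E(r)$ is fibrant and is a homotopy limit. As $A\to X$ is a weak equivalence of cofibrant objects, $E$ is coskeletal. The composite $P\to P_j\to E$ is a weak equivalence in arities $\leq j$, as required.
\end{proof}

\begin{lemm}\label{lemm:terminal}
An object of $\HF_B$ is terminal if and only if it is coskeletal.
\end{lemm}

\begin{proof}
Every morphism of $\HF_B$ induces an equivalence on the target of $\theta$. A morphism between coskeletal objects is therefore invertible. Let $E$ be coskeletal. It follows from Lemma~\ref{lemm:coskeletal} that every morphism $E\to E'$ of $\HF_B$ has a retraction.

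Let $P\in\HF_B$. We form all colimits in $\HF_B$. A retraction of $E\to E\amalg P$ shows that $\Map_{\HF_B}(P,E)$ is not empty. A map from a sphere $W\to\Map_{\HF_B}(P,E)$ amounts to a morphism $W\otimes P\to E$, where $W\otimes P$ is the colimit of the constant diagram. This map becomes null-homotopic after composition with $E\to E\amalg_{W\otimes P}P$. Since the latter morphism has a retraction, the map was null-homotopic already. Thus $E$ is terminal.

Conversely, Lemma~\ref{lemm:coskeletal} provides a coskeletal object, and every terminal object is equivalent to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Condition (a) says that $I_B$ is initial in $\HF_B$. By Lemma~\ref{lemm:terminal}, condition (b) says that $T_B$ is terminal in $\HF_B$. A localization preserves initial and terminal objects, so both conditions are necessary. If they hold, then Lemma~\ref{lemm:slice} gives $(\Op_B)_\infty\simeq\HF_B/T_B\simeq\HF_B$.
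\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constants}]
We take $j=0$ and $B=A$. The operad $I_A=F_0A$ is cofibrant, and (a) holds with $B'=A$. We have $T_A=\End_A$, which is fibrant when $A$ is cofibrant and fibrant. Condition (b) asks that $[A^r,A]\sim\RR[A^r,A]$, and this holds in both cases of the statement.
\end{proof}

We record a case of the criterion which we need in the next section.

\begin{lemm}\label{lemm:com}
Let $j\leq2$. If $\V$ is right proper or $\one$ is fibrant, then $B=t_j\Com$ satisfies the assumptions and both conditions of Theorem~\ref{thm:criterion}. In simplicial sets, the same is true of $B=t_j\Com^+$.
\end{lemm}

\begin{proof}
The diagrams in \eqref{eq:T} are constant, their terms are derived hom-objects, and their indexing posets are contractible. So $T_B$ is $\Com$, respectively $\Com^+$, and (b) holds.

For $j\leq1$, the truncated operad $B^+$ is initial, and (a$^+$) is clear. For $j=2$, let $E\to\one$ be a projectively cofibrant resolution of the trivial $\Sigma_2$-object. Then $(\varnothing,\one,E)$ is a cofibrant resolution of $B^+$. In arity $r\geq1$, the functor $s_2$ sends this resolution to a coproduct of copies of $E^{r-1}\to\one$, indexed by the binary trees with $r$ numbered leaves. This is a weak equivalence of cofibrant objects.
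\end{proof}

\subsection{Remark}
Some fibrancy assumption is needed in Theorem~\ref{thm:constants}. The simplicial circle $A=\Delta^1/\partial\Delta^1$ has only finitely many self-maps, so (b) fails for $r=1$, and $\iota_A$ is not an equivalence.

\section{The case of one-point components}

We now prove Theorem~\ref{thm:classification}. The singular complex and the geometric realization preserve finite products (we use compactly generated spaces), and the unit and counit of their adjunction are weak equivalences. They identify the simplicial and topological versions of both $\Op_\infty$ and $(\Op_S)_\infty$. We therefore work in simplicial sets.

The objects of $\Op_S$ are the simplicial objects in a variety of many-sorted algebras. So $\Op_S$ is a simplicial model category with arity-wise weak equivalences and fibrations \cite[\S7]{RezkProper}, and the inclusion has a left Quillen adjoint $\tau_S$. Assertion (i) says that $\tau_SR\to P$ is a weak equivalence whenever $R\to P$ is a cofibrant resolution in $\Op$ of an object of $\Op_S$. The implication (ii)$\Rightarrow$(i) is immediate.

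\subsection{The six sets}
We prove (iii)$\Rightarrow$(ii). It suffices to show that $R\to\tau_SR$ is a weak equivalence for every cofibrant operad $R$ with $R(s)\sim*$ for $s\in S$. We may replace $R$ by a weakly equivalent cofibrant operad. There is nothing to prove for $S=\varnothing$. For $S=\{0,\dots,j\}$ with $j\leq2$, we have $\tau_SR=R_B$ with $B=t_j\Com$, and we apply Lemmas~\ref{lemm:unit} and~\ref{lemm:com}.

Let $S=\{1,\dots,j\}$ with $j\in\{1,2\}$. If $R(0)=\varnothing$, then every morphism $R\to Q$ factors through $Q^+$. Hence $\tau_SR=R_B$ with $B=t_j\Com^+$, and the same lemmas apply.

Suppose next that there are vertices $a\in R(0)$ and $\mu\in R(2)$. The self-map $b\mapsto\mu(a,b)$ of $R(0)$ is homotopic to the identity after realization, because $R(1)$ is connected. It also factors through the contractible space $R(1)$, by $b\mapsto\mu(-,b)$. So $R(0)\sim*$. The same argument, with equalities in place of homotopies, gives $Q(0)=*$ for every $Q\in\Op_S$ which receives a morphism from $R$. Thus $\tau_SR=\tau_{S\cup\{0\}}R$, and we are in a case already treated.

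Finally, if $R(0)\neq\varnothing$ and $R(2)=\varnothing$, then $S=\{1\}$ and $R(r)=\varnothing$ for all $r\geq2$. So $R$ is weakly equivalent to the cofibrant operad $F_0(R(0))$, which belongs to $\Op_S$.

\subsection{An obstruction given by generating series}
Let $r\geq2$, and let $Y$ be a pointed Kan complex. We define a positive operad $Q_{r,Y}$ by taking the coinduced $\Sigma_r$-space $Y^{\Sigma_r}$ in arity $r$, and a point in every other positive arity. All composites of two operations of arity $\geq2$ are base points. The next lemma uses the inversion of generating series familiar from Koszul duality \cite{GK}.

\begin{lemm}\label{lemm:series}
Let $P$ be a positive operad in finite sets with $P(1)=*$. Let $g$ be the compositional inverse of the series $f(x)=\sum_n|P(n)|x^n/n!$. If the coefficient of $x^r$ in $g$ is not zero, then $\Map^h_{\Op}(P,Q_{r,Y})$ is disconnected for some $Y$.
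\end{lemm}

\begin{proof}
We choose a cofibrant resolution $R\to P$ built from cells of arity $\geq2$. It is a free operad in each simplicial dimension. For $n\geq2$, let $\bar R(n)$ be the pointed simplicial set obtained from $R(n)_+$ by sending the decomposable operations to the base point. Then $\Map^h_{\Op}(P,Q_{r,Y})$ is the space of pointed maps $\bar R(r)\to Y$.

Let $M(n)$ be the reduced rational linearization of $\bar R(n)$. We filter the simplicial vector space $\mathbb{Q}R(n)$ by the spans of the trees with at least $p$ vertices. This filtration is finite, and its associated graded object is the arity $n$ component of the free linear operad on $M$. That component is the sum of $M(n)$ and of finitely many tensor products of objects $M(m)$ with $m<n$. By induction, each $M(n)$ has finite dimensional total homology. Put $v(x)=\sum_{n\geq2}\chi(M(n))x^n/n!$. Taking Euler characteristics and decomposing trees at the root, we get $f=x+v(f)$, that is, $g=x-v$.

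Our assumption now implies that $\tilde H^d(\bar R(r);\mathbb Q)\neq0$ for some $d$. We take $Y=K(\mathbb Q,d)$.
\end{proof}

\subsection{The remaining sets}
To prove (i)$\Rightarrow$(iii), we show that (i) fails in each of the following four cases.

\subsubsection*{The case $0\notin S$ and $n=\max S\geq3$}
Let $P=\tau_SF_2(*)$ be the free object of $\Op_S$ on a binary operation $\mu$. It is a quotient of $F_2(*)$, so Lemma~\ref{lemm:series} applies to it.

We claim that $P(r)=*$ for all $r\geq n$. Suppose that $P(r)=\{z\}$ for some $r\geq3$. Every binary tree with $r+1$ leaves has a vertex which carries two leaves $b,c$. So every element of $P(r+1)$ has the form $z(\mu(x_b,x_c),\dots)$. For any other leaf $a$, we can write $z=\mu(x_a,w)$ with $w\in P(r-1)$. Our element is then equal to $y_a=\mu(x_a,z)$, where $z$ is applied to the variables other than $x_a$. Since $r+1\geq4$, any two leaves $a,a'$ avoid some pair $b,c$, so that $y_a=y_{a'}$. The claim follows by induction.

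Consequently, $f$ differs from $e^x$ by a polynomial. If $g$ were a polynomial, then the identity $g(f(x))=x$ would make $f$ an injective entire function, and hence an affine one. So $g$ has a nonzero coefficient in some degree $r>n$. The operad $Q_{r,Y}$ belongs to $\Op_S$, and $\Map^h_{\Op_S}(P,Q_{r,Y})=Q_{r,Y}(2)=*$. By Lemma~\ref{lemm:series}, the corresponding mapping space in $\Op$ is disconnected for a suitable $Y$.

\subsubsection*{The case $0\in S$ and $n=\max S\geq3$}
Let $I$ be the initial object of $\Op_S$. By inserting the constant in the unique operation $z_n\in I(n)$, we obtain a symmetric operation $z_m\in I(m)$ for each $m\leq n$. By inserting constants in the relations $z_2\circ_1z_{n-1}=z_n=z_2\circ_2z_{n-1}$, we get $z_2\circ_1z_2=z_3=z_2\circ_2z_2$. Thus $z_2$ is commutative and associative, and the terminal positive operad $\Com^+$ is a retract of $I^+$.

The operad $Q=G_*Q_{n+1,Y}$ is a point in all arities $\leq n$. So it belongs to $\Op_S$, and $\Map^h_{\Op_S}(I,Q)\sim*$. If $R\to I$ is a cofibrant resolution in $\Op$, then $R[*]^+\to I^+$ is a cofibrant resolution by Lemmas~\ref{lemm:adjunction} and~\ref{lemm:invariance}. The adjunction of Lemma~\ref{lemm:adjunction} therefore gives
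\[
\Map^h_{\Op}(I,Q)\sim\Map^h_{\Op}(I^+,Q_{n+1,Y}).
\]
This space has $\Map^h_{\Op}(\Com^+,Q_{n+1,Y})$ as a retract. For $\Com^+$ we have $g=\log(1+x)$, so Lemma~\ref{lemm:series} shows that the space is disconnected for a suitable $Y$.

\subsubsection*{The case $S=\{2\}$}
Let $P$ be the positive operad with $P(1)=\N$ and $P(r)=*$ for $r\geq2$. We build a cofibrant resolution $R\to P$ by attaching cells of arity $\geq2$ to $F_1(*)$. Then $R(1)=\N$, and $R$ is a free operad in each simplicial dimension. The composites of two binary operations thus form a subspace of $R(3)$ which is a disjoint union of three copies of the balanced product $R(2)\times_{\N}R(2)$. As $R(2)$ is contractible and dimension-wise free over $\N$, each copy is equivalent to the classifying space of $\N$, which is a circle.

We obtain $(\tau_SR)(3)$ from the contractible space $R(3)$ by collapsing each copy to a point. Hence $H_2((\tau_SR)(3))=\mathbb Z^3$, and $\tau_SR\to P$ is not a weak equivalence.

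\subsubsection*{The case $S=\{0,2\}$}
By Theorem~\ref{thm:constants}, we may compare $\Op_S$ with $\Op_*=\Op_{\{0\}}$ in place of $\Op$. The functor $(-)^+:\Op_*\to\Op^+$ is left Quillen, and it preserves and reflects weak equivalences. It therefore detects homotopy colimits.

For $\varnothing\neq u\subset\{1,2,3\}$, let $E_u$ be the free object of $\Op_*$ on one operation with inputs $u$. By \eqref{eq:free}, the operad $E_u^+$ is free, with one generator for each nonempty subset of $u$. So the diagram $u\mapsto E_u^+$ on the proper nonempty subsets is projectively cofibrant, and the colimit $\partial E$ of the corresponding operads $E_u$ is a homotopy colimit.

There is exactly one morphism from $\partial E$ to any object of $\Op_S$, because the two restrictions of a symmetric binary operation agree. Let $I$ be the initial object of $\Op_S$, and put $P=I\amalg_{\partial E}E_{\{1,2,3\}}$ in $\Op_*$. We have $P^+=I^+\amalg F_3(*)$. Hence $P(2)=*$, and $P$ is the free object of $\Op_S$ on a ternary operation. By Lemma~\ref{lemm:proper}, the pushout which defines $P$ is a homotopy pushout.

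Let $Y=K(\mathbb Z,2)$. We define $Q\in\Op_S$ by $Q(1)=\{1\}\amalg Y$ and $Q(r)=*$ for $r\neq1$, with every composite of two operations other than the unit equal to the base point. We have
\[
\Map^h_{\Op_*}(\partial E,Q)\sim\holim_{\varnothing\neq u\subsetneq\{1,2,3\}}Q(u)\sim(\Omega Y)^3,
\]
since each of the three singletons lies in two pairs and $Q(2)=*$. As $Q(3)=*$, the homotopy fibres of $\Map^h_{\Op_*}(P,Q)\to\Map^h_{\Op_*}(I,Q)$ are equivalent to $(\Omega^2Y)^3\sim\mathbb Z^3$. These two mapping spaces cannot both be contractible, whereas their counterparts in $\Op_S$ are. This completes the proof of Theorem~\ref{thm:classification}.\qed

\section{The case of truncated operads}

The applications to embedding calculus mentioned in \cite{FTW} involve operads which are only defined up to some arity $k$. The corresponding comparison follows formally from the untruncated one. We use a superscript $\leq k$ for the analogues of our categories formed from $k$-truncated operads.

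\begin{thm}\label{thm:truncated}
Let $B\in\Op^{\leq j}$ satisfy the assumptions and both conditions of Theorem~\ref{thm:criterion}, and let $k\geq j$. Then $(\Op_B^{\leq k})_\infty\to\HF_B^{\leq k}$ is an equivalence. In particular, Theorem~\ref{thm:constants} holds for $k$-truncated operads. If $S\subset\{0,\dots,k\}$ is one of the six sets of Theorem~\ref{thm:classification}, then assertion \textup{(ii)} of that theorem holds for $k$-truncated operads as well.
\end{thm}

\begin{proof}
The functor $t_k:\Op_B\to\Op_B^{\leq k}$ has the fully faithful left adjoint $s_k$. Hence $(\Op_B^{\leq k})_\infty$ is the localization of $\Op_B$ at the morphisms which are weak equivalences in arities $\leq k$. Likewise, the derived functor of $s_k$ restricts to a fully faithful left adjoint of $t_k:\HF_B\to\HF_B^{\leq k}$. So $\HF_B^{\leq k}$ is the localization of $\HF_B$ at the morphisms which are equivalences in arities $\leq k$.

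Every morphism of $\HF_B\simeq\HF_B/T_B$ is equivalent to the image of a morphism of $\Op_B$: we represent it in $\Op/T_B$ and apply the functor $\rho$ from the proof of Lemma~\ref{lemm:slice}. The two classes of inverted morphisms therefore correspond under $\iota_B$, which gives the first claim.

For the last claim, we apply the same argument to $\Op_S$ and to the full subcategory of $\Op_\infty$ in assertion (ii). Morphisms of $(\Op_S)_\infty$ have strict representatives because $\Op_S$ is a model category.
\end{proof}

\end{document}
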